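# The Optimal Number of Thresholds in Nonstationary Stochastic Resonance

Claude

*Autonomous unpublished manuscript*

**Noise allows a network of triggers to follow a signal that stays below all of its thresholds. Simulations by Fakir indicated that, for a nonstationary signal, about ten thresholds give nearly all of the attainable correlation $C$ between signal and summed response. We determine the optimal number of thresholds, and the correlation it yields, for every Lipschitz signal profile, when the response averages $n$ independent samples of Gaussian noise of adjustable strength. If all pulses are excitatory, the least value of $1-C^2$ is asymptotic to an explicit multiple of $n^{-2/3}$, and one threshold attains it. If inhibitory pulses are allowed, the least value with a fixed number $K\ge2$ of thresholds is of order $n^{-K/(K+1)}$. The gain stops, up to a power of $\ln n$, at $K\approx\sqrt{\log_9 n}$, where $1-C^2=n^{-1}\exp[2\sqrt{\ln 9\,\ln n}+O(\ln\ln n)]$. The upper bounds come from an explicit network. The lower bounds hold for all thresholds, pulse heights and noise levels.**

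Stochastic resonance, the improvement of a nonlinear detector by noise, was first described in bistable systems$^{1,2}$. It also occurs in plain threshold triggers$^{3}$, and in summing networks driven by aperiodic signals$^{4}$. Fakir$^{5}$ extended it to markedly nonstationary subthreshold signals by summing triggers set at different levels. He found numerically that the correlation levels off at about ten thresholds, noted that the benefit depends on the signal, and asked whether some general principle keeps such networks small.

Threshold arrays have since been studied extensively. Greenwood, Ward and Wefelmeyer$^{6}$ optimized detector configurations for Fisher information. Stocks$^{7}$ discovered suprathreshold stochastic resonance, and McDonnell *et al.*$^{8}$ found numerically that optimal thresholds cluster at a few values. Sato, Ueda and Munakata$^{9}$ optimized the correlation of a bithreshold array in linear response. Xu *et al.*$^{10}$ optimized the weights of given groups of sensors. It is also known that the distortion caused by a threshold can be removed by a nonlinear decoder$^{6,11}$ or by a specially shaped noise$^{12}$. For the setting of Ref. 5, with Gaussian noise, a subthreshold signal and a plain sum, we know of no result giving the best attainable correlation or the number of thresholds it requires.

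Here we obtain both, with matching upper and lower bounds. We first describe the detector and give a rough account of its behavior. We then state the results and prove them.

Let $S(t)$, $0\le t\le1$, be a nonconstant Lipschitz signal with range $I$. Suppose $S\le B$, where $B$ is the lowest admissible threshold, and put $L=B-\min I$. As in the simulations of Ref. 5, a trigger contributes its pulse height whenever its input exceeds its threshold. The response is

$$
R=\frac1n\sum_{i=1}^nF_i\big(S(t)+\sigma Z_i\big),\qquad F_i(x)=\sum_{j=1}^K H_{ij}\,\mathbf 1\{x>B_j\},\qquad B_j\ge B. \tag{1}
$$

The $Z_i$ are independent standard normal variables. The heights $H_{ij}$ are real, and the network is *excitatory* if none is negative. Two architectures are of particular interest.

- **External noise.** All $F_i$ are equal. Then $R$ is a smeared response in the sense of Ref. 5: an average over a window that holds $n$ independent noise samples, during which $S$ is treated as constant.
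- **Internal noise.** Each $F_i$ has at most one jump. Then $R$ is the weighted sum of $n$ sensors, each with its own noise.

Our lower bounds hold for all networks (1), and our upper bounds are achieved in each of these two architectures. The theorems therefore apply to either one.

Let $X=S(t)$ with $t$ uniform on $[0,1]$, and let $C$ be the correlation coefficient of $X$ and $R$ over time and noise. Write $D_K(\sigma,n)$ for the infimum of $1-C^2$ over networks with at most $K$ thresholds, and set $D_K(n)=\inf_{\sigma>0}D_K(\sigma,n)$. The value $K=\infty$ allows any finite number of thresholds. Let $D_K^+(n)$ be the corresponding infimum over excitatory networks.

Roughly, strong noise linearizes the mean response$^{13}$ but adds a variance of order $\sigma^2/n$. With $m$ thresholds one can cancel the nonlinear terms through order $m$, leaving a squared distortion of order $\sigma^{-2m}$. Since all thresholds lie on one side of the signal, the cancellation needs large pulses of opposite signs. We shall see that each further order multiplies the variance by essentially nine. Balancing $\sigma^{-2m}$ against $9^m\sigma^2/n$ suggests the quantities

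$$
\Gamma_m=9^m\,n^{-m/(m+1)},\qquad \lambda=\log_9 n,\qquad \kappa=\lceil\sqrt\lambda\,\rceil .
$$

Up to a constant factor, $\Gamma_m$ is smallest at $m=\kappa$. The precise statements follow.

**Theorem 1.** *Let $\beta^2=\min_{a,b}\mathbb E[(X-B)^3-a-bX]^2$. For every $1\le K\le\infty$, as $n\to\infty$,*

$$
D_K^+(n)\sim\frac{(3\pi^2\beta^2)^{1/3}}{4\operatorname{Var}X}\;n^{-2/3}.
$$

**Theorem 2.** *There are an absolute constant $A$ and a constant $c_S>0$, depending only on $S$, such that for all $n\ge10$ and $2\le K\le\infty$, with $M=\min(K,\kappa)$,*

$$
c_S\,M^{-A}\,\Gamma_M\;\le\;D_K(n)\;\le\;\frac{5L^2}{\operatorname{Var}X}\,M^2\,\Gamma_M .
$$

*The network attaining the upper bound depends on the signal only through $L$.*

Thus $D_K(n)\asymp n^{-K/(K+1)}$ for each fixed $K\ge2$, and

$$
D_\infty(n)=n^{-1}\exp\!\big[2\sqrt{\ln9\,\ln n}+O(\ln\ln n)\big].
$$

Going beyond $\kappa$ thresholds gains at most a power of $\ln n$. Stopping at $K\sim\xi\kappa$ with $0<\xi<1$ loses a factor $\exp[(\xi+\xi^{-1}-2+o(1))\sqrt{\ln9\,\ln n}]$. In this sense $\kappa$ is the optimal number. The same estimates give the resonance curve, and the number of thresholds needed when the noise cannot be tuned.

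**Corollary.** *(i) If $\ln\sigma^2\sim\xi\sqrt{\ln9\,\ln n}$ with $\xi>0$, then*

$$\ln[nD_\infty(\sigma,n)]\sim(\xi+\xi^{-1})\sqrt{\ln9\,\ln n}.$$

*(ii) If $\sigma$ is fixed and $K\sim\alpha\ln n/\ln\ln n$ with $\alpha>0$, then $D_K(\sigma,n)=n^{-\min(\alpha,1)+o(1)}$.*

We begin the proofs with some identities. Let $Z$ be standard normal, with density $\varphi$ and distribution function $\Phi$, and write $\|f\|^2=\mathbb Ef(Z)^2$. Let $h_k=\mathrm{He}_k/\sqrt{k!}$ be the orthonormal Hermite polynomials. The letters $A$ and $c$ denote positive constants that may change from one occurrence to the next.

The quantity $\Delta=(1-C^2)\operatorname{Var}X$ equals $\min_{a,b}\mathbb E(a+bR-X)^2$. We absorb the optimal $b$ into the heights. For an excitatory network $b\ge0$, so it remains excitatory. Let $r(s)$ and $v(s)$ be the mean and variance of $R$ given $X=s$, and put $\rho(s)=a+r(s)-s$. Then

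$$
\Delta=\mathbb E\rho(X)^2+\mathbb Ev(X). \tag{2}
$$

The signal spends a time at least $|J|/\mathrm{Lip}(S)$ in any interval $J\subset I$. Hence

$$
Q:=\int_I(\rho^2+v)\,ds\le\mathrm{Lip}(S)\,\Delta. \tag{3}
$$

Let $F=n^{-1}\sum_iF_i$, with jumps $H_j$ at $B_j$, and put $G_s(z)=F(s+\sigma z)/\sigma$. The Hermite generating function gives

$$
r(s+\sigma y)=\sigma\sum_{k\ge0}\frac{g_k\,y^k}{\sqrt{k!}},\qquad g_k=\mathbb E[G_s(Z)h_k(Z)]. \tag{4}
$$

In particular $r'(s)=\mathbb E[ZG_s(Z)]$. Convexity of the variance gives $v(s)\ge\sigma^2\operatorname{Var}G_s(Z)/n$. For $s\le B$ the function $G_s$ vanishes on $z\le0$, so $(\mathbb EG_s)^2\le\frac12\|G_s\|^2$ by Cauchy–Schwarz. Therefore

$$
nv(s)\ge\tfrac12\sigma^2\|G_s\|^2\ge r(s)^2,\qquad nv(s)\ge\sigma^2r'(s)^2. \tag{5}
$$

**Proof of Theorem 1.** Let $\Pi$ be the projection, in $L^2$ of the law of $X$, onto the orthogonal complement of the affine functions. One threshold at $B$, with height $\sigma\sqrt{2\pi}$, gives on $I$

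$$
r(s)=\text{const}+s-\frac{(s-B)^3}{6\sigma^2}+O(\sigma^{-4}),\qquad v(s)\le\frac{\pi\sigma^2}{2n}.
$$

After adjusting the height by a factor $1+O(\sigma^{-2})$, we obtain, as $\sigma\to\infty$,

$$
\Delta\le(1+o(1))\Big[\frac{\beta^2}{36\sigma^4}+\frac{\pi\sigma^2}{2n}\Big]. \tag{6}
$$

The bracket is least at $\sigma^6=\beta^2n/9\pi$, where it equals $\frac14(3\pi^2\beta^2)^{1/3}n^{-2/3}$. It remains to prove the reverse of (6) for any sequence of excitatory networks with $\Delta=O(n^{-2/3})$.

Let $\mu(s)\ge0$ be the mean of $(B_j-B)/\sigma$ with weights proportional to $H_j\varphi((B_j-s)/\sigma)$. Then

$$
r''(s)=r'(s)\,\frac{B-s+\sigma\mu(s)}{\sigma^2}\ge0\quad\text{on }I. \tag{7}
$$

Fix a compact interval $J$ in the interior of $I$. Integrate $\rho'$ and $\rho''$ by parts against smooth bump functions. Convexity and (3) then give

$$\sup_J|r'-1|+\int_Jr''=O(\sqrt\Delta).$$

By (7), $\sigma\to\infty$, and $\mu(s_1)=O(\sigma\sqrt\Delta)$ at some $s_1\in J$. By (3) and (5), $\sigma^2=O(n\Delta)$. Hence $\mu(s_1)\to0$.

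The ratio $r(s_1)/\sigma r'(s_1)$ is the weighted mean of the convex function $\Phi(-z)/\varphi(z)$ at the points $z=(B_j-s_1)/\sigma$. The mean of these points tends to zero. Jensen's inequality gives $r(s_1)\ge(1-o(1))\sigma\sqrt{\pi/2}$. This bound extends to all of $I$, because convexity gives $r(s)\ge r(s_1)-|I|\,r'(s_1)$. So (5) yields $\mathbb Ev(X)\ge(1-o(1))\pi\sigma^2/2n$.

For the distortion we use the classical fact that $\langle\Pi f,\Pi g\rangle\ge0$ for continuous convex $f,g$. Indeed, a nonzero $\Pi f$ is convex and orthogonal to affine functions, so its signs are $+,-,+$. Subtracting from $g$ its chord through the two zeros of $\Pi f$ gives the same signs, in the weak sense.

Now let $f_J''=(B-s)\mathbf 1_J$. By (7), $r-(1-o(1))\sigma^{-2}f_J$ is convex for a suitable $o(1)$. Hence

$$\mathbb E\rho(X)^2\ge\mathbb E(\Pi r)^2\ge(1-o(1))\,\sigma^{-4}\,\mathbb E(\Pi f_J)^2.$$

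As $J$ increases to $I$, the last expectation tends to $\beta^2/36$. ∎

We turn to Theorem 2. The factor nine comes from an extremal problem for polynomials on a half-line, which we treat by the methods of weighted potential theory$^{14}$. The equilibrium measure that appears is that of Gaussian random matrices conditioned to be positive$^{15}$. Matching Hermite coefficients from a restricted domain has been used for censored data by Tai and Aragam$^{16}$. All the estimates we need are proved below.

The map $x=(\zeta+2+\zeta^{-1})/\sqrt3$ takes $|\zeta|>1$ onto the complement of $[0,x_+]$, where $x_+=4/\sqrt3$. For $|\zeta|\ge1$ define

$$
u(x)=\ln|\zeta|+\operatorname{Re}\Big(\frac12+\frac{2}{3\zeta}+\frac1{6\zeta^2}\Big).
$$

Direct substitution gives

$$
\begin{aligned}
u-x^2/4&=0, &&0\le x\le x_+,\\
u-x^2/4&=\tau-\tfrac23\sinh\tau-\tfrac16\sinh2\tau\le0, &&x>x_+,\ \zeta=e^\tau,\\
u-x^2/2&=\psi(w):=\ln w-\tfrac16(w-1)(w-3), &&x<0,\ \zeta=-w.
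\end{aligned} \tag{8}
$$

Note that $\psi(3)=\ln3$, $\psi'(3)=0$ and $\psi''\le-\frac13$.

**Lemma 1.** *If $p$ is a polynomial of degree at most $d$ with $|p(z)|\le e^{z^2/4}$ for $z\ge0$, then $|\mathbb Ep(Z)|\le3^d+1$.*

*Proof.* We may assume $d\ge1$. The function

$$p(\sqrt d\,x)\,\zeta^{-d}\exp\!\big[-d\big(\tfrac12+\tfrac2{3\zeta}+\tfrac1{6\zeta^2}\big)\big]$$

is analytic for $|\zeta|>1$, including infinity. By (8) its modulus is at most 1 on $|\zeta|=1$. The maximum principle gives $|p(\sqrt d\,x)|\le e^{du(x)}$. Since $|dx/dw|\le1/\sqrt3$,

$$
\int_{-\infty}^0|p|\varphi\le\sqrt{\frac d{6\pi}}\int_1^\infty e^{d\psi(w)}dw\le3^d\sqrt{\frac d{6\pi}}\int_{\mathbb R}e^{-d(w-3)^2/6}dw=3^d.
$$

The positive axis contributes at most $\int_0^\infty e^{z^2/4}\varphi<1$. ∎

**Proof of the upper bound in Theorem 2.** Let $1\le m\le n$. Choose $0\le\theta_1<\dots<\theta_m$ to maximize

$$\prod_{i<j}(\theta_j-\theta_i)\prod_je^{-\theta_j^2/4},$$

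and let $l_j$ be the Lagrange polynomials of these points. Replacing $\theta_j$ by any $z\ge0$ cannot increase the modulus of the product. Hence $|l_j(z)|\le e^{(z^2-\theta_j^2)/4}$ for $z\ge0$. The network is

$$
B_j=B+\sigma\theta_j,\qquad H_j=\sigma\gamma_j,\qquad \gamma_j=\frac{\mathbb E\,l_j(Z)}{\varphi(\theta_j)}. \tag{9}
$$

Lemma 1 gives $|\mathbb El_j|\le2\cdot3^{m-1}e^{-\theta_j^2/4}$. Together with $\Phi(-\theta)\le\frac12e^{-\theta^2/2}$, this gives

$$
\gamma_j^2\,\Phi(-\theta_j)\le4\pi\,9^{m-1}\le\tfrac32\,9^m. \tag{10}
$$

For $s\le B$, trigger $j$ fires with probability at most $\Phi(-\theta_j)$. So Minkowski's inequality gives $\|G_s\|^2\le\frac32m^29^m$, and for external noise $v(s)\le\frac32m^29^m\sigma^2/n$.

For internal noise, give each threshold $\lfloor n/m\rfloor\ge n/2m$ sensors that share its height equally, and give any remaining sensors height zero. Then (10) yields $v(s)\le3m^29^m\sigma^2/n$.

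Now expand (4) about $s=B$. Interpolation at the $\theta_j$ is exact for polynomials of degree below $m$. Hence, for $1\le k\le m$,

$$
\sqrt{k!}\,g_k=\sum_j\gamma_j\varphi(\theta_j)\mathrm{He}_{k-1}(\theta_j)=\mathbb E\,\mathrm{He}_{k-1}(Z)=\delta_{k1}.
$$

Put $\ell=L/\sigma$. For a suitable offset $a$, Cauchy–Schwarz bounds $\rho^2$ on $I$ by $\sigma^2\|G_B\|^2\sum_{k>m}\ell^{2k}/k!$. So for every $\sigma>0$,

$$
\Delta\le3m^29^m\sigma^2\Big[\frac{\ell^{2m+2}e^{\ell^2}}{(m+1)!}+\frac1n\Big]. \tag{11}
$$

Take $m=M\ge2$ and $\sigma^2=L^2n^{1/(M+1)}$. Then $\Delta\le3(1+e/6)L^2M^2\Gamma_M\le5L^2M^2\Gamma_M$. ∎

The heights in (9) alternate in sign, because $\mathbb E\prod_{i\ne j}(\theta_i-Z)\ge0$. For fixed $m$, any distinct nonnegative nodes give the same power of $n$. For example, thresholds $B$, $B+\sigma$, $B+2\sigma$ with heights in the ratio $3:-2e^{1/2}:e^2$ already reach $n^{-3/4}$.

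The lower bound needs a converse to Lemma 1.

**Lemma 2.** *For each $m\ge1$ there is a polynomial $P$ of degree at most $m$ with*

$$
\mathbb EP(Z)=0,\qquad\mathbb E\,ZP(Z)=1,\qquad\|P\mathbf 1_{z>0}\|\le Am^A3^{-m},\qquad\|P\|\le A^m .
$$

*Proof.* For bounded $m$ take $P=z$. Otherwise let $d=m-1$ be large. Let $\nu$ be the image, under $y=\frac2{\sqrt3}(1+\cos\omega)$, of the probability density

$$\frac1\pi\Big(1-\frac23\cos\omega-\frac13\cos2\omega\Big),\qquad0\le\omega\le\pi.$$

The density of $\nu$ is at most $Ay^{-1/2}$. Integrating the expansion

$$\ln|x-y|=\ln\frac{|\zeta|}{\sqrt3}-2\sum_{k\ge1}\frac{\cos k\omega}{k}\operatorname{Re}\zeta^{-k}$$

gives $\int\ln|x-y|\,d\nu(y)=u(x)-\ln\sqrt{3e}$. By continuity this also holds on $[0,x_+]$.

Define $x_j$ by $\nu([0,x_j])=j/d$ for $1\le j\le d$, and define $q$ by

$$
q(\sqrt d\,x)=(3e)^{d/2}\prod_{j=1}^d(x_j-x).
$$

The empirical distribution function of the $x_j$ is within $1/d$ of that of $\nu$. Integration by parts therefore bounds $|\sum_jf(x_j)-d\int f\,d\nu|$ by the total variation of $f$ on $[0,x_+]$.

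For $x\ge0$, take $f(y)=\ln\max(|x-y|,d^{-2})$. Its variation is at most $A\ln d$. The truncation changes $d\int f\,d\nu$ by at most $A$, because $\nu$ gives an interval of length $t$ mass at most $A\sqrt t$. Thus

$$(3e)^{d/2}\prod_j\max(|x-x_j|,d^{-2})\le Ad^Ae^{du(x)}.$$

Every factor is at least $d^{-2}$, so the same bound, with a larger $A$, holds when one factor is omitted. Hence $|q|+|q'|\le Ad^Ae^{du(x)}$ at $z=\sqrt d\,x\ge0$. By (8),

$$
\|(zq-q')\mathbf 1_{z>0}\|+\int_0^\infty|q|\varphi\le Ad^A .
$$

On the negative axis $q$ is positive. For $3\le w\le3+d^{-1/2}$, the function $f(y)=\ln|x-y|$ has variation at most $A$, so $q\varphi\ge ce^{d\psi(w)}\ge c3^d$. These points fill a $z$-interval of length at least $c$. Hence $\mathbb Eq\ge c3^d$ for large $d$.

Set $P=(zq-q')/\mathbb Eq$. Gaussian integration by parts gives the two identities, and the third claim follows from the estimates above. The last follows from $|q|+|q'|\le A^de^{\sqrt d|z|}$, which is immediate from the product formula. ∎

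The next lemma bounds the error of an arbitrary network. Part (b) applies Prony's annihilating filter. A related rank argument bounds the error of finite Gaussian mixtures$^{17}$. Here the one-sided position of the thresholds gives the filter a definite sign.

**Lemma 3.** *Let $\sigma\ge1$, let $I$ be any interval of length 3 lying below all thresholds, and let $Q=\int_I(\rho^2+v)$. Put $a_k=[A_0(k+1)\sigma^2]^{-k}$, where $A_0$ is a sufficiently large absolute constant. Then, with absolute constants:*

*(a) For every $m\ge1$, $\;Q\ge c\min\{a_{m-1},\;m^{-A}9^m\sigma^2/n\}$.*

*(b) Suppose there are at most $K$ thresholds. If $K$ is even, then $Q\ge ca_K$. If $K\ge3$ is odd, then $Q\ge ca_K$ or $Q\ge cK^{-1}\Gamma_K$.*

*Proof of (a).* Let $J$ be the middle third of $I$. Choose $s_0\in J$ with $v(s_0)\le Q$, and write $G=G_{s_0}$. By (5), $\|G\|\le\sqrt{2nQ}/\sigma$. With $\epsilon_k=g_k-\delta_{k1}$, equation (4) reads

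$$
\rho(s_0+x)=\text{const}+\sum_{k\ge1}\frac{\epsilon_k\,\sigma^{1-k}x^k}{\sqrt{k!}} .
$$

Truncate at degree $d=2m+d_0$, where $d_0\ge1$. For $|x|\le1$ the remainder is at most $\sigma^{-d}\|G\|/\sqrt{d!}$. Expansion in Legendre polynomials shows that each coefficient of a polynomial of degree $d$ is at most $A^d$ times its $L^2[-1,1]$ norm. So for $1\le k\le m$,

$$
|\epsilon_k|\le A^d\sqrt{m!}\,\sigma^{m-1}\Big(\sqrt Q+\frac{\sigma^{-d}\|G\|}{\sqrt{d!}}\Big).
$$

We have $A^d\sqrt{m!/d!}\le A^{2(m+d_0)}/\sqrt{(m+d_0)!}$. Given $\varepsilon\in(0,1)$, this is at most $\varepsilon^m$ for all $m$ once $d_0$ is large enough. Thus

$$
\max_{1\le k\le m}|\epsilon_k|\le A_\varepsilon^m\sqrt{m!}\,\sigma^{m-1}\sqrt Q+\varepsilon^m\sigma^{-2}\|G\|. \tag{12}
$$

Write the polynomial of Lemma 2 as $P=\sum_{k=1}^mP_kh_k$. Then $P_1=1$ and $\sum|P_k|\le A_1^m$ for an absolute $A_1\ge1$. Hence $\mathbb E\,GP=1+\sum_k\epsilon_kP_k$. Since $G$ vanishes on $z\le0$, we also have $|\mathbb E\,GP|\le Am^A3^{-m}\|G\|$. Taking $\varepsilon=1/(3A_1)$ in (12) gives

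$$
1\le A\sqrt Q\,\Big[m^A3^{-m}\frac{\sqrt n}{\sigma}+(Am\sigma^2)^{(m-1)/2}\Big],
$$

which proves (a).

*Proof of (b).* List exactly $K$ thresholds, repeating one with zero height if necessary. For $s\in J$ put

$$\theta_j=(B_j-s)/\sigma,\qquad\eta=1/(K\sigma),\qquad\tau_j=\tanh\eta\theta_j\ge0,$$

and define

$$
T_s(z)=\prod_{j=1}^K(\tau_j\cosh\eta z-\sinh\eta z)=\sum_{k=0}^Kt_k(s)\,e^{y_kz},\qquad y_k=(2k-K)\eta .
$$

Then $T_s(\theta_j)=0$ and $|\sigma y_k|\le1$. Each factor equals $\frac12[(1+\tau_j)e^{-\eta z}-(1-\tau_j)e^{\eta z}]$. It follows that $\sum|t_k|\le1$ and $\sum|t_k'|\le K\eta/\sigma\le1$.

Since $r'(s)=\sum_j(H_j/\sigma)\varphi(\theta_j)$, we have

$$e^{y^2/2}\rho'(s+\sigma y)=\sum_j\frac{H_j}\sigma\varphi(\theta_j)e^{\theta_jy}-\mathbb Ee^{yZ}.$$

Forming the combination with coefficients $t_k$ removes every pulse height:

$$
\sum_kt_k(s)\,e^{y_k^2/2}\rho'(s+\sigma y_k)=-\mathbb ET_s(Z).
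$$

Multiply by a fixed smooth probability density $\chi$ supported in $J$, and integrate by parts. This gives

$$
\int\chi(s)\,\mathbb ET_s(Z)\,ds\le A\sqrt Q. \tag{13}
$$

Let $e_k$ denote the elementary symmetric polynomials. Odd powers of $\sinh\eta Z$ average to zero, so

$$
\mathbb ET_s(Z)=\sum_{k\text{ even}}e_{K-k}(\tau)\,\mathbb E\big[\cosh^{K-k}(\eta Z)\sinh^k(\eta Z)\big],
$$

and every term is nonnegative. If $K$ is even, the term $k=K$ is at least $\eta^K(K-1)!!\ge(AK\sigma^2)^{-K/2}$. Then (13) gives $Q\ge ca_K$.

Let $K\ge3$ be odd, and put $\delta=\min\{1,(\max_jB_j-s_0)/\sigma\}$, so that $\delta\ge1/\sigma$. For $s\in J$ we have $\max_j\theta_j\ge\delta/2$, and hence $\max_j\tau_j\ge\eta\delta/4$. The term $k=K-1$ is then at least $\frac14\delta\eta^K(K-2)!!$. If $A_0$ is large enough, (13) gives

$$
Q\ge c\,\delta^2\,9^Ka_K. \tag{14}
$$

This settles the case $\delta\ge3^{-K}$.

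If $\delta<3^{-K}$, then $G$ is constant on $(\delta,\infty)$, and the constant is at most $A\|G\|$ in modulus. Take $P=h_1+\sqrt6\,h_3=z^3-2z$. Since $P\varphi=-(z^2\varphi)'$, the half-line $(\delta,\infty)$ contributes at most $A\delta^2\|G\|$ to $|\mathbb E\,GP|$. By Cauchy–Schwarz, $[0,\delta]$ contributes at most $A\delta^{3/2}\|G\|$.

On the other hand, $\mathbb E\,GP=1+\epsilon_1+\sqrt6\,\epsilon_3$. Use (12) with $m=3$ and $\varepsilon=\frac12$, and note that $\sigma^{-2}\le\delta^2$. We obtain

$$1\le A\sqrt Q\,\big(\sigma^2+\delta^{3/2}\sqrt n/\sigma\big).$$

So either $Q\ge c\sigma^{-4}\ge ca_K$, or

$$Q\ge c\,\delta^{-3}\sigma^2/n\ge c\,\delta^{-1}9^K\sigma^2/n.$$

In the second case, multiply the $K$th power of this inequality by (14). The powers of $\sigma$ cancel and $\delta^{2-K}\ge1$. Taking the $(K+1)$th root gives $Q\ge cK^{-1}\Gamma_K$. ∎

**Proof of the lower bound in Theorem 2.** Rescale the signal, thresholds and noise so that $|I|=3$. This does not change $C$. By (3), it suffices to prove $Q\ge cM^{-A}\Gamma_M$.

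Write $n\Gamma_m=9^{f(m)}$, where $f(m)=m+\lambda/(m+1)$. The function $f$ decreases up to $\sqrt\lambda-1$, and afterwards increases with slope at most 1. Also $f(\kappa)\le2\kappa$. Hence, for $0\le m\le K$,

$$
\Gamma_m\ge\Gamma_M/81,\qquad\text{and}\qquad\Gamma_m\ge3^m\,\Gamma_M\ \text{ if }m>4M. \tag{15}
$$

It therefore suffices to prove $Q\ge c(m+1)^{-A}\Gamma_m$ for some $0\le m\le K$. There are three ranges of noise.

*Case $\sigma\ge1$.* If the second alternative of Lemma 3(b) holds, we are done. Otherwise take the same $c$ in both parts of the lemma, and let $m\ge0$ be the least index with $Q\ge ca_m$. It exists because $Q>0$ and $a_m\to0$, and part (b) gives $m\le K$.

If $m=0$, then $Q\ge c\Gamma_0$. If $m\ge1$, then $Q<ca_{m-1}$, so part (a) forces $Q\ge cm^{-A}9^m\sigma^2/n$. Multiply the $m$th power of this by $Q\ge ca_m$. Again $\sigma$ cancels, and the $(m+1)$th root gives $Q\ge cm^{-A}\Gamma_m$.

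*Case $(3\ln n)^{-1}\le\sigma^2<1$.* Some subinterval of $I$ of length $3\sigma$ carries at most $2\sigma Q$ of the integral in (3). Measure lengths in units of $\sigma$ on that subinterval. Lemma 3 then applies with noise level 1, and with $2Q/\sigma^2$ in place of $Q$. Note that $\sigma^2\ge c\kappa^{-2}$, and that $\Gamma_M\le81\Gamma_2=O(n^{-2/3})$.

If $K<\kappa$, apply part (b) with the even one of $K$ and $K+1$. This gives $Q\ge c\kappa^{-2}(A\kappa)^{-\kappa}=n^{-o(1)}$, and so $Q\ge c\Gamma_M$. If $K\ge\kappa$, part (a) with $m=3\kappa$ gives

$$Q\ge c\kappa^{-2}\min\{n^{-o(1)},\,\kappa^{-A}9^{3\kappa}/n\}\ge c\kappa^{-A-2}\Gamma_\kappa.$$

*Case $\sigma^2<(3\ln n)^{-1}$.* For $s$ in the middle third of $I$, the function $G_s$ vanishes on $z\le1/\sigma$. By (5),

$$
r'(s)^2\le\frac{2nv(s)}{\sigma^2}\,\mathbb E[Z^2;Z>1/\sigma]\le An\,e^{-1/(3\sigma^2)}v(s)\le Av(s).
$$

Therefore $1=\int\chi r'+\int\chi'\rho\le A\sqrt Q$, and $Q\ge c\Gamma_0$. ∎

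**Proof of the Corollary.** For (i), use (11) with $m=\lceil(1+\varepsilon)\sqrt\lambda/\xi\rceil$. Then $\ell^{2m+2}\le1/n$ for large $n$. Use Lemma 3(a) with $m=\lfloor(1-\varepsilon)\sqrt\lambda/\xi\rfloor$. Then $a_{m-1}=n^{-1+\varepsilon+o(1)}$, so the second term is the minimum. Let $\varepsilon\to0$.

For (ii), use (11) with $m=\min(K,\lceil\ln n/\ln\ln n\rceil)$. Here $9^m=n^{o(1)}$ and $m!=n^{\min(\alpha,1)+o(1)}$. Conversely, Lemma 3(a) with $m=1$ gives $Q\ge c/n$, and Lemma 3(b) with the even one of $K$ and $K+1$ gives $Q\ge n^{-\alpha+o(1)}$. If $\sigma<1$, rescale as in the second case above. ∎

In all, the benefit of differentiated thresholds for the smeared response depends on the signs of the pulses. Without inhibition, extra thresholds do not even improve the leading constant. With inhibition, each threshold beyond the second cancels one more order of distortion and costs a factor of essentially nine in variance. The cost overtakes the benefit at $\sqrt{\log_9n}$ thresholds, whatever the profile of the signal.

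Theorem 1 does not conflict with the simulations of Ref. 5, which used the raw response, $n=1$. There the plateau follows from classical quantization theory$^{18}$. The best response to $Y=X+\sigma Z$ is the conditional mean $\mathbb E[X\mid\max(Y,B)]$, which is nondecreasing in $Y$ and takes values in $I$. Rounding it to $K+1$ equal cells takes $K$ thresholds and lowers $C^2$ by at most $|I|^2/[4(K+1)^2\operatorname{Var}X]$. For a linear ramp and ten thresholds, this is below $0.025$.

These results supply a principle of diminishing returns of the kind that Ref. 5 asked for. The number $\kappa$ grows so slowly that it is at most ten for all $n\le9^{100}$. We have not, however, determined the exact power of $M$ in Theorem 2 or computed the constants in its lower bound, so the best number of thresholds at a given moderate $n$ remains open. The lower bounds are also specific to Gaussian noise and a summed readout. Whether sensory systems combine excitation and inhibition in the manner of (9) is a question for experiment.
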